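\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gram}{Gram}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\sc The Geometric Phase of the $N$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Results}

\subsection{A reconstruction formula}

Let $N$ point masses move in $\R^d$ with center of mass at the origin and constant angular momentum $J$, a skew-symmetric $d\times d$ matrix. Let $G$ be the identity component of the group of rotations preserving $J$. A motion taken modulo $G$ is a {\sc reduced motion}. We ask: {\sc How much of the rotation that was divided out can be recovered from the reduced motion by integration?}

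Montgomery \cite{Montgomery} treated three bodies in space with $J\ne0$. Assuming that the first and last triangles are similar, he wrote the angle of rotation about $J$ as a dynamic phase plus a geometric phase. We answer the question for every $N$, $d$ and $J$. Theorem 1 is a formula of the same type. Theorem 2 and its corollary show that, for Newton's equations, this formula gives everything that integration can give.

Put $n=N-1$. In normalized Jacobi coordinates a configuration is a real $d\times n$ matrix $q$, and $J=\dot q q^T-q\dot q^T$. There is an orthogonal splitting
$$\R^d=E_0\oplus E_1\oplus\dots\oplus E_s$$
in which $E_0=\ker J$ and, for $j\geq 1$, $E_j\cong\C^{k_j}$ with $J$ acting as multiplication by $i\omega_j$. Here $\omega_1>\dots>\omega_s>0$. With $\kappa=\dim E_0$ we have
$$G=SO(\kappa)\times U(k_1)\times\dots\times U(k_s).$$
The {\sc phase indices} are $j=1,\dots,s$, together with $j=0$ when $\kappa=2$. In that case we identify $E_0$ with $\C$ and set $k_0=1$, $\omega_0=0$. Let $\nu$ be the number of phase indices. The $\nu$ angles
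$$\theta_j(g)=\arg{\det}_{\C}(g|_{E_j})$$
determine $g\in G$ modulo the commutator subgroup. We call $J$ {\sc regular} if $G$ is a torus, that is, if all $k_j=1$ and $\kappa\le2$. Then $\nu=\lfloor d/2\rfloor$ and the angles determine $g$.

Projecting the bodies to $E_j$ gives a complex $k_j\times n$ matrix $\psi_j=\psi_j(q)$. When it has rank $k_j$, set
$$I_j=\psi_j\psi_j^\dagger,\qquad \Pi_j=\psi_j^\dagger I_j^{-1}\psi_j .$$
We view the projector $\Pi_j$ as a point of the Grassmannian of $k_j$-planes in $\C^n$. This manifold is simply connected and carries the two-form
$$\Omega=-i\tr(\Pi\,d\Pi\wedge d\Pi).$$
Both $\tr I_j^{-1}$ and $\Pi_j$ depend only on the reduced motion.

Given a motion $q(t)$, $0\le t\le t_1$, a {\sc closing arc} is a piecewise smooth arc from some point $p$ of the orbit $G\,q(t_1)$ to $q(0)$, along which each $\psi_j$ has rank $k_j$ and each $\dot\psi_j\psi_j^\dagger$ is Hermitian. In \S4.1 we build one out of $q(0)$ and that orbit alone. Usually it is a straight segment. What remains unknown is the rotation $R_J\in G$ in
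$$q(t_1)=R_J\,p .$$
The motion followed by the closing arc projects to a loop in each Grassmannian. Let $D_j$ be an oriented disc bounded by the $j$th loop.

\begin{theorem}
Let $q(t)$, $0\le t\le t_1$, be absolutely continuous, with $\int\|\dot q\|^2dt<\infty$ and with angular momentum $J$ almost everywhere. If $\kappa=2$, suppose that $\psi_0(t)$ does not vanish. Then every $\psi_j(t)$ has rank $k_j$ at all times, closing arcs exist, and for each phase index $j$
\begin{equation}
\theta_j(R_J)=\omega_j\int_0^{t_1}\tr I_j(t)^{-1}\,dt+\iint_{D_j}\Omega \pmod{2\pi}.
\label{eq:main}
\end{equation}
If $J$ is regular, these angles determine $R_J$.
\end{theorem}

The end configurations need not be similar. If they are, say $q(t_1)=cRq(0)$, then $p=cR_*q(0)$ for a rotation $R_*$ that is read off from $p$ and $q(0)$, and $R=R_JR_*$. The motion may pass through collinear or other degenerate configurations. It may also run into collisions, since Newtonian motions have finite action there \cite{Sperling}. Zeros of $\psi_0$ are discussed at the end of \S4.2.

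\subsection{The limits of reconstruction}

When $J$ is not regular, (\ref{eq:main}) leaves a non-abelian factor of $R_J$ undetermined. One might hope that Newton's equations allow a better formula. They do not.

Fix $N\ge3$ positive masses, a dimension $d\ge2$, an angular momentum $J$ and an energy $h$. The positions and velocities of a Newtonian motion span a fixed subspace, which we may take to be all of $\R^d$. Let $\cM_{J,h}$ be the manifold of collision-free initial conditions that span $\R^d$, have angular momentum $J$ and energy $h$, and are not critical points of the energy at fixed $J$. (Those critical points are relative equilibria.) ``Almost every'' refers to Lebesgue measure on $\cM_{J,h}$.

A motion defines two fields of functions of $t$. The field $\cR$ is generated over $\C$ by the mutual distances $r_{ab}(t)$ and all their derivatives. The field $\cF$ is obtained by also adjoining the coordinates of the bodies and their derivatives.

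\begin{theorem}
For almost every motion in $\cM_{J,h}$, the field $\cF$ is a Picard--Vessiot extension of $\cR$, and its differential Galois group is
$$\cG=\{g\in O(d,\C): gJg^T=J\}\cong O(\kappa,\C)\times\prod_{j=1}^s GL(k_j,\C).$$
\end{theorem}

A function is {\sc obtainable by quadratures} if it can be reached from $\cR$ by finitely many algebraic operations, integrations and exponentials of integrals (see \S2.4). Put
$$\theta_j(t)=\arg\det\big(\psi_j(t)\psi_j(0)^\dagger\big),\qquad \chi_j=e^{2i\theta_j(t)} .$$
If $\kappa=2$ we choose the origin of time so that $\psi_0(0)\neq0$. These are the angles that (\ref{eq:main}) computes when the closing arc is a segment.

\begin{corollary}
For almost every motion in $\cM_{J,h}$:
\begin{enumerate}
\item An element of $\cF$ is obtainable by quadratures if and only if it is algebraic over the field generated by $\cR$ and the $\chi_j$.
\item The $\nu$ functions $\chi_j$ are algebraically independent over $\cR$.
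\item The motion is obtainable by quadratures from its mutual distances if and only if $J$ is regular. In that case $\lfloor d/2\rfloor$ integrations suffice, and no fewer will do.
\end{enumerate}
\end{corollary}

Thus a complete reconstruction formula in quadratures exists in the plane, in space when $J\ne0$, and for three bodies in $\R^4$ when the two frequencies of $J$ differ. None exists for three bodies in $\R^4$ with equal frequencies, or for $N\ge4$ bodies in space with $J=0$. This holds for all masses and all energies.

``Almost every'' cannot be replaced by ``every'': a collapsing regular tetrahedron has $J=0$ and does not rotate. The negative statements concern quadratures in the sense just defined. We make no claim about formulas with arbitrary transcendental integrands.

\subsection{The planar and spatial cases}

For $d=2$, formula (\ref{eq:main}) is the known planar formula; see \cite{Guichardet,Iwai,Montgomery}. For $d=3$ and $J\ne0$ there is one angle. Here $\omega_1$ is the length of the angular momentum vector, $I_1$ is the moment of inertia about its axis, and $\Pi_1\in\C P^{N-2}$ is the shape of the configuration projected to the invariable plane. For $N=3$, the form $\Omega$ is twice the area form of the shape sphere of radius $1/2$.

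In that case (\ref{eq:main}) and the formula of \cite{Montgomery} compute the same rotation. They come from two connections for one circle action, and they differ by moving the integral of a one-form on the quotient from one term to the other. Our connection needs neither oriented triangles nor the inverse of the inertia tensor, and so it extends to all $N$ and $d$.

There are two earlier extensions of Montgomery's formula. Cabrera \cite{Cabrera} treats any self-deforming body in $\R^3$ with $J\ne0$, away from collinear configurations. Kuang \cite{Kuang} treats three bodies in $\R^2$ and $\R^3$ without assuming similar end configurations or constant angular momentum. The general theory of phases for free actions is in \cite{MMR}. That the spatial three-body problem can be finished by a quadrature once the mutual distances are known goes back to Lagrange and Jacobi. We know of no earlier version of Theorem 2.

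\subsection{Structure of the calculation}

Theorem 1 is elementary once one projects to the spaces $E_j$, whose Hermitian structure is taken from Albouy and Chenciner \cite{AC}. As in \cite{Montgomery}, Stokes' theorem is applied to a connection form. The resulting identity on the Grassmannian is that of Aharonov and Anandan \cite{AA}, with the loop closed as by Samuel and Bhandari \cite{SB}.

The work lies in Theorem 2. It rests on Theorem 3 below, which says that Newton's equations have no algebraic first integral on any level of energy and angular momentum. The theorem of Bruns \cite{Bruns}, corrected and generalized by Julliard-Tosel \cite{JT}, concerns integrals on the whole phase space. It does not exclude an integral that exists only on a special level, and the non-regular levels are special. Maciejewski, Przybylska and Combot \cite{MPC} proved that the planar problem has no complete set of rational integrals on a level $(J,h)\ne(0,0)$. Theorem 3 excludes even one integral, on every level and in every dimension $d\geq2$.

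Following Bruns, we expand an integral about free motion. To do so inside a single level, we use a scaling that preserves $J$ and degenerates the energy surface to the complex cone of zero kinetic energy. Two residues at $t=\infty$ then force the leading term to be constant.

\subsection{Structure of the paper}

Section 2 sets up the connection and the complex level sets, and states Theorem 3. Section 3 proves Theorem 3, Theorem 2 and the corollary. Section 4, which does not depend on \S3, derives (\ref{eq:main}). The appendix recovers the reduced state from the mutual distances.

\section{Constructions, Notation, Theorems}

\subsection{Basic notation}

The $d\times N$ matrix with columns $\sqrt{m_a}\,{\bf q}_a$ kills the vector $(\sqrt{m_1},\dots,\sqrt{m_N})$. Its restriction to the orthogonal complement of this vector, identified isometrically with $\R^n$, is our $q$. To a pair of bodies $e=\{a,b\}$, $a<b$, we attach
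$$w_e=w_{ab}={\bf e}_a/\sqrt{m_a}-{\bf e}_b/\sqrt{m_b}\in\R^n,\qquad \mu_e=m_am_b ,$$
so that $qw_e={\bf q}_a-{\bf q}_b$. We use three properties of these vectors.
\begin{itemize}
\item[(W1)] Different pairs give non-parallel vectors, and $w_{ab}+w_{bc}=w_{ac}$.
\item[(W2)] If $e$ and $e'$ share a body, then $w_e\cdot w_{e'}\ne0$.
\item[(W3)] The matrices $w_ew_e^T$ are a basis of the symmetric $n\times n$ matrices.
\end{itemize}

A dot denotes the bilinear product $x\cdot y=\tr(x^Ty)$, also for complex vectors and matrices. A {\sc state} is a $d\times2n$ matrix $Z=(q,v)$. Put
$$x_e=qw_e,\quad u_e=vw_e,\quad r_e^2=x_e\cdot x_e,\quad K=\tfrac12\, v\cdot v,\quad U=\sum_e\mu_e/r_e .$$
The energy is $K-U$. Newton's equations read
\begin{equation}
\dot Z=Z\begin{pmatrix}0&-A\\1&0\end{pmatrix},\qquad A=\sum_e\mu_er_e^{-3}w_ew_e^T .
\label{eq:newton}
\end{equation}

\subsection{The connection}

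\begin{lemma}\label{lem:rank}
Along a path as in Theorem 1,
\begin{equation}
\dot\psi_j\psi_j^\dagger-\psi_j\dot\psi_j^\dagger=2i\omega_j\,{\bf 1}
\label{eq:block}
\end{equation}
almost everywhere, and $\psi_j$ has rank $k_j$ at every instant.
\end{lemma}

{\sc Proof.} Write $\psi_j=x+iy$. The $E_j$ block of $J$ says that $\dot xx^T-x\dot x^T$ and $\dot yy^T-y\dot y^T$ vanish and that $\dot yx^T-y\dot x^T=\omega_j{\bf 1}$. This gives (\ref{eq:block}).

For $j=0$ the rank is part of the hypothesis. Let $j\ge1$ and suppose that $c^\dagger\psi_j(t_0)=0$ for a unit vector $c$. The row $\phi=c^\dagger\psi_j$ satisfies ${\rm Im}(\dot\phi\phi^\dagger)=\omega_j$, so $|\dot\phi|\,|\phi|\ge\omega_j$. By Cauchy--Schwarz, $|\phi(t)|^2\le C|t-t_0|$. Hence $|\dot\phi|^2\ge\omega_j^2/(C|t-t_0|)$, which is not integrable. QED

\medskip
On the complex $k\times n$ matrices $\psi$ of rank $k$, put $I=\psi\psi^\dagger$, $\Pi=\psi^\dagger I^{-1}\psi$ and
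\begin{equation}
\alpha={\rm Im}\tr(d\psi\,\psi^\dagger I^{-1})
=\frac1{2i}\tr\big((d\psi\,\psi^\dagger-\psi\,d\psi^\dagger)I^{-1}\big).
\label{eq:alpha}
\end{equation}

\begin{lemma}\label{lem:conn}
Replacing $\psi$ by $g\psi$, with $g\in GL(k,\C)$ variable, adds $d\arg\det g$ to $\alpha$. Moreover $d\alpha=-\Pi^*\Omega$.
\end{lemma}

{\sc Proof.} The first claim follows by substitution. It allows us to compute $d\alpha$ with $\psi\psi^\dagger={\bf 1}$. Then $\alpha=-i\tr(d\psi\,\psi^\dagger)$ and $d\alpha=i\tr(d\psi\wedge d\psi^\dagger)$. Also $\psi\,d\Pi=d\psi({\bf 1}-\Pi)$. With $a=d\psi\,\psi^\dagger$ this gives
$$\tr(\Pi\,d\Pi\wedge d\Pi)=\tr(d\psi\wedge d\psi^\dagger)+\tr(a\wedge a),$$
and the last term is zero. QED

\subsection{The complex level sets}

Suppose that $J$ is the angular momentum of some real state of rank $d$. Set
$$X=\{Z=(q,v)\in\C^{d\times2n}:\ \rank Z=d,\ \ vq^T-qv^T=J\}.$$
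The rows of $Z$ are independent vectors of $\C^{2n}$ with prescribed symplectic products. By Witt's extension theorem, $Sp(2n,\C)$ acts transitively on $X$ from the right. So $X$ is smooth and irreducible. The group contains the {\sc shears}
$$(q,v)\mapsto(q+vS,v),\qquad (q,v)\mapsto(q,v+qS),\qquad S=S^T,$$
and the maps $Z\mapsto Z\cdot g=(qg^{-T},vg)$ for $g\in GL(n,\C)$. These generate its Lie algebra. Hence every tangent vector to $X$ has
\begin{equation}
\delta v=vM+qS,\qquad M\hbox{ arbitrary},\quad S=S^T .
\label{eq:tangent}
\end{equation}

Let $\hat X$ be the set of $(Z,r)$ with $Z\in X$ and $r_e^2=x_e\cdot x_e\ne0$ for all $e$. On $\hat X$ Newton's vector field is $D_0+D_1$, where
$$D_0=v\cdot\partial_q,\qquad D_1=\sum_eD_e,\qquad D_e=-\mu_er_e^{-3}(x_ew_e^T)\cdot\partial_v .$$
We also put $\xi_e=(u_ew_e^T)\cdot\partial_q$. Each of $D_0$, $D_e$, $\xi_e$ is a multiple of the generator of a shear, and so is tangent to $X$. Finally let
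$$Y=\{(Z,r)\in\hat X:\ K-U=h,\ U\ne0\}.$$

\begin{theorem}
Let $N\ge3$ and $d\ge2$. For all positive masses, every such $J$ and every $h$, the variety $Y$ is irreducible, and every rational function on $Y$ killed by $D_0+D_1$ is constant.
\end{theorem}

The same then holds for algebraic functions, since the coefficients of the minimal polynomial of a first integral are first integrals.

\subsection{Quadratures}

All our differential fields consist of germs of meromorphic functions of $t$ at some time, and have constants $\C$. A function is obtainable by quadratures if it lies at the top of a tower $\cR=\cR_0\subset\dots\subset\cR_m$ with $\cR_{l+1}=\cR_l(y)$, where at each step $y$ is algebraic over $\cR_l$, or $\dot y\in\cR_l$, or $\dot y/y\in\cR_l$.

An extension $\cF/\cR$ is {\sc Picard--Vessiot} if it is generated by the entries of an invertible matrix solution of a linear differential system over $\cR$. Its differential automorphisms over $\cR$ form a linear algebraic group. We use the following standard facts \cite{Kaplansky,vdPS}.
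\begin{itemize}
\item[(P1)] Closed subgroups $H$ correspond bijectively to intermediate differential fields $\cF^H$. The transcendence degree of $\cF^H$ over $\cR$ is the codimension of $H$. The subgroup $H$ is normal exactly when $\cF^H/\cR$ is Picard--Vessiot, and the Galois group is then the quotient.
\item[(P2)] If $\cR'\supset\cR$ is a differential field, then $\cF\cR'/\cR'$ is Picard--Vessiot, with group $\Gal(\cF/\cF\cap\cR')$.
\item[(P3)] Adjoining an integral, or the exponential of an integral, gives a Picard--Vessiot extension with abelian group.
\end{itemize}

\section{Free motions and proofs}

In this section $n\ge2$ and $d\ge2$. The orbits $t\mapsto(q+tv,v)$ of $D_0$ are called {\sc lines}. ``Generic'' means outside a proper algebraic subset. We write
$$b_e=x_e\cdot u_e,\quad c_e=u_e\cdot u_e,\quad \Delta_e=(x_e\cdot x_e)\,c_e-b_e^2,$$
$$\rho_e(t)=(x_e+tu_e)\cdot(x_e+tu_e).$$
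The functions $c_e$ and $\Delta_e$ are constant along lines.

\subsection{States with zero kinetic energy}

Put $k=\min(d,n)\ge2$ and $B=v^Tv$. Define
$$X_0=\{Z\in X:\ \rank B=k,\ K=0\},$$
and write $\Gram(y,y')=(y^TBy)(y'^TBy')-(y^TBy')^2$.

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item[(a)] $X_0$ is a non-empty irreducible hypersurface in an open subset of $X$, and $dK\ne0$ along it.
\item[(b)] For independent $y,y'\in\R^n$, neither $y^TBy$ nor $\Gram(y,y')$ vanishes identically on $X_0$.
\item[(c)] The fibers of the map $Z\mapsto v$ on $X_0$ are the orbits of the shears $q\mapsto q+vS$.
\item[(d)] At a generic point of $X_0$, and hence of $X$, the polynomials $\rho_e(t)$ have degree two, simple roots, and pairwise no common root.
\end{enumerate}
\end{lemma}

{\sc Proof.} We first show that the open set $X'=\{\rank B=k\}$ is non-empty. Take a real point of $X$, where $\rank B=\rank v$. Suppose $\rank v<k$. There is a real $y\ne0$ with $vy=0$. Since $\rank Z=d$, there is also a real $y'$ with $qy'$ outside the image of $v$. Choose a real symmetric $S$ with $Sy=y'$. For small $\tau\neq 0$, the matrix $v+\tau qS$ has larger rank than $v$. Repeating this, we reach $X'$.

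Let $Z\in X'$. As $g$ runs over $GL(n,\C)$, the matrix $B(Z\cdot g)=g^TBg$ runs over all symmetric matrices of rank $k$. Choose a real orthonormal basis whose first vector is parallel to $y$ and whose first two vectors span the plane of $y,y'$. In this basis take a real diagonal matrix whose first $k$ entries are non-zero with sum zero, and whose other entries vanish. This gives a point of $X_0$ and proves (b).

For fixed $Z\in X'$, the function $K(Z\cdot g)=\frac12\tr(g^TBg)$ is a quadratic form in $g$ of rank $nk\ge4$, so it is irreducible. The hypersurface $\{K(Z\cdot g)=0\}$ in $X'\times GL(n,\C)$ therefore has non-empty irreducible fibers of constant dimension over $X'$. It has pure dimension, so it is irreducible. It is isomorphic to $X_0\times GL(n,\C)$, so $X_0$ is irreducible too. Along $\delta v=vM$ we have $\delta K=\tr(BM)$, so $dK\ne0$. This proves (a).

If $(q,v)$ and $(q+y,v)$ lie in $X_0$, then $vy^T=yv^T$. We must show that $y=vS$ with $S$ symmetric. Both conditions are preserved by $(v,y)\mapsto(g_1vg_2,\,g_1yg_2^{-T})$ for invertible $g_1,g_2$. So we may take $v=({\bf 1}\ 0)$ or $v=({\bf 1}\ 0)^T$, and then the claim is immediate. This proves (c).

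For (d), note that $c_e=w_e^TBw_e$ is generically non-zero by (b). Take $z\in\R^n$ with $z\cdot w_e=1$. The shear with $S=\tau zz^T$ replaces $x_e$ by $x_e+\tau vz$. If $z$ is not parallel to $w_e$, then $\Delta_e$ becomes a quadratic in $\tau$ with leading coefficient $\Gram(w_e,z)$. So $\Delta_e\ne0$ generically. If we choose $z\perp w_{e'}$ instead, then $\rho_{e'}$ is unchanged, while the value of $\rho_e$ at a root of $\rho_{e'}$ becomes a quadratic in $\tau$ with leading coefficient $z^TBz$. So generically there is no common root. QED

\medskip
Let $\hat X_0$ be the part of $\hat X$ over $X_0$. By (d), no non-empty product of distinct $\rho_e(t)$ is a square in $\C(t)$ on a generic line. Hence $\hat X$ and $\hat X_0$ are irreducible, and a rational function on either of them is uniquely a sum
$$\sum_E g_E\prod_{e\in E}r_e$$
over sets $E$ of pairs, with $g_E$ rational on $X$ or on $X_0$. We call the summands the components of {\sc type} $E$. The field $D_0$ preserves types, while $D_e$ adds or removes the pair $e$.

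\begin{lemma}\label{lem:free}
A rational function $g$ on $\hat X_0$ with $D_0g=0$ is a rational function on $X_0$. It is the restriction of a rational function on $X$ killed by $D_0$.
\end{lemma}

{\sc Proof.} Each component of $g$ is constant on lines. So is its square $g_E^2\prod_{e\in E}\rho_e(t)$. By Lemma \ref{lem:null}(d) this forces $g_E=0$ for $E\ne\emptyset$.

Let $\tilde g$ be any rational extension of $g$ to $X$. Fix a pair $e$ and a point of $X_0$ where $\tilde g$ is regular and $c_e\ne0$. Let $\tau$ be the value of $b_e/c_e$ at that point. Then $\tilde g(q+(\tau-b_e/c_e)v,\,v)$ is constant on lines and extends $g$. QED

\medskip
Near $t=\infty$ on a generic line, choose branches $r_e\sim\gamma_et$, where $\gamma_e^2=c_e$. For a function $g$ on $\hat X$ write $g_t(q,v)=g(q+tv,v)$.

\begin{lemma}\label{lem:res}
Suppose that $g_t(Z)$ is holomorphic in $(Z,1/t)$ near $(Z_0,0)$, with value $g_\infty(Z)$ at $1/t=0$. Then at $Z_0$
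$$(D_eg)_t=\frac{\mu_e}{\gamma_e^3}\,\frac{\xi_eg_\infty}{t}+O(t^{-2}).$$
\end{lemma}

{\sc Proof.} At $(q+tv,v)$ the vector $D_e$ has $\delta q=0$ and $\delta v=-\mu_er_e^{-3}(x_e+tu_e)w_e^T$. Carry it back to time $0$ by the free flow. This gives a tangent vector to $X$ with the same $\delta v$, which is $O(t^{-2})$, and with
$$\delta q=-t\,\delta v=\mu_e\gamma_e^{-3}u_ew_e^T/t+O(t^{-2}).$$
Now apply $dg_t=dg_\infty+O(1/t)$ to this vector. QED

\medskip
A rational function on $\hat X_0$ is meromorphic at $t=\infty$ on a generic line. Its derivative along the line therefore has no term in $1/t$. This is the obstruction that we use twice below.

\subsection{Degeneration of the energy surface}

Consider
$$W=\{(Z,r,\eps)\in\hat X\times\C:\ K=\eps U+\eps^2h,\ U\ne0\}.$$
The scaling
\begin{equation}
(q,v,r,\eps)\mapsto(\eps q,\ v/\eps,\ \eps r)
\label{eq:scale}
\end{equation}
preserves $J$. Together with $\eps$, it identifies $W\cap\{\eps\ne0\}$ with $Y\times\C^*$. It turns Newton's vector field into $\eps^{-2}D_\eps$, where $D_\eps=D_0+\eps D_1$.

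We claim that $W$, and with it $Y$, is irreducible. If $h=0$, then $W$ is the graph of $K/U$. If $h\ne0$, then $W$ is a double cover of $\{U\ne0\}\subset\hat X$, and it is reducible only if $U^2+4hK$ is the square of a rational function. Suppose that it is. Applying the shear $v\mapsto v+\tau q$, we find that
$$U^2+4hK+4h(q\cdot v)\tau+2h(q\cdot q)\tau^2$$
is the square of a polynomial in $\tau$. Its discriminant then vanishes, so $U^2$ is a rational function on $X$. This is false, because $U^2$ has a non-zero component of type $\{e,e'\}$. The claim follows.

The function $U$ is not identically zero on $\hat X_0$, since its terms have different types. As $dK\ne0$, the variety $W$ is smooth at the generic point of $\hat X_0\times\{0\}$, and $\eps=0$ is a reduced equation of this hypersurface there. Let $\cO$ be the local ring of $W$ at that point. It is a discrete valuation ring with uniformizer $\eps$ and residue field $\C(\hat X_0)$. The derivation $D_\eps$ acts on $\cO$, kills $\eps$, and induces $D_0$ on the residue field.

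\subsection{Proof of Theorem 3}

Let $F\ne0$ be a rational first integral on $Y$. Write its pull-back under (\ref{eq:scale}) as $\eps^m\Phi$, with $\Phi$ a unit of $\cO$. Then $D_\eps\Phi=0$. Let $f\ne0$ be the restriction of $\Phi$ to $\hat X_0$. We show in three steps that $f$ is constant.

\medskip
{\sc Step 1: $f$ depends only on $v$.} We have $D_0f=0$. By Lemma \ref{lem:free}, $f$ extends to a rational function $\tilde f$ on $X$ killed by $D_0$. Write $\Phi=\tilde f+\eps\Psi$ with $\Psi\in\cO$. Then
$$D_1\tilde f+D_0\Psi=0\quad\hbox{on }\hat X_0 .$$
The component of type $\{e\}$ shows that $D_e\tilde f$ is a derivative along lines. By Lemma \ref{lem:res}, $\xi_ef=0$ on $X_0$. By (W3), $f$ is then invariant under all shears $q\mapsto q+vS$. By Lemma \ref{lem:null}(c), it is the restriction of a rational function of $v$ alone. From now on $f$ denotes this function on $X$. Put
$$\varphi=\partial f/\partial v\in\C^{d\times n},\qquad y_e=\varphi w_e .$$

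{\sc Step 2: the second residue.} We have $D_ef=-\mu_e\,y_e\cdot x_e/r_e^3$. The identities
$$D_0(b_ex_e-r_e^2u_e)=c_ex_e-b_eu_e,\qquad D_0r_e=b_e/r_e$$
show that
$$f_e=\mu_e\,\frac{y_e\cdot(b_ex_e-r_e^2u_e)}{\Delta_e\,r_e}$$
satisfies $D_0f_e+D_ef=0$ on all of $\hat X$. Write $\Phi=f+\eps(\sum_ef_e+\Phi_1)$ with $\Phi_1\in\cO$. Then
$$D_\eps\Phi_1=-\eps\sum_eD_1f_e .$$
So the restriction of $\Phi_1$ to $\hat X_0$ is killed by $D_0$. By Lemma \ref{lem:free}, $\Phi_1=g+\eps\Phi_2$, with $g$ rational on $X$, $D_0g=0$ and $\Phi_2\in\cO$. Therefore
$$\sum_{e,e'}D_{e'}f_e+D_1g+D_0\Phi_2=0\quad\hbox{on }\hat X_0 .$$
For $e\ne e'$, the component of type $\{e,e'\}$ shows that $D_{e'}f_e+D_ef_{e'}$ is a derivative along lines.

The function $f_e$ satisfies the hypothesis of Lemma \ref{lem:res}, with
$$(f_e)_\infty=\frac{\mu_eP_e}{\gamma_e},\qquad P_e=\frac{y_e\cdot(c_ex_e-b_eu_e)}{\Delta_e}.$$
The term in $1/t$ must vanish, which gives
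\begin{equation}
c_e\,\xi_{e'}P_e+c_{e'}\,\xi_eP_{e'}=0\quad\hbox{on }X_0 .
\label{eq:second}
\end{equation}

For fixed $v$, the function $P_e$ depends only on $x_e$. It is a linear form in $x_e$ divided by $\Delta_e$. Likewise $\xi_{e'}P_e$ is a quadratic form in $x_e$ divided by $\Delta_e^2$.

Given $e$, choose $e'\neq e$ sharing a body with it. This is where we need $N\ge3$. Choose a real $z\perp w_{e'}$ with $z\cdot w_e=1$. By (W2), $z$ is not parallel to $w_e$. Apply the shear $q\mapsto q+\tau vzz^T$ to a generic point of $X_0$. It fixes $v$ and $x_{e'}$, so the second term of (\ref{eq:second}) is independent of $\tau$. The first term tends to zero as $\tau\to\infty$, because $\Delta_e\sim\Gram(w_e,z)\tau^2$. Hence both terms vanish, and $\xi_{e'}P_e=0$ on $X_0$.

So $P_e$ is constant along the flow of $\xi_{e'}$. This flow replaces $x_e$ by $x_e+\tau(w_e\cdot w_{e'})u_{e'}$. By (W2) and Lemma \ref{lem:null}(b), $\Delta_e$ again grows like $\tau^2$, so $P_e$ tends to zero along the flow. We conclude that
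$$P_e=0\quad\hbox{on }X_0\hbox{, for every }e .$$

{\sc Step 3: $f$ is constant on $X_0$.} Put $\lambda_e=y_e\cdot u_e/c_e$, a function of $v$. The equation $P_e=0$ says that
\begin{equation}
(y_e-\lambda_eu_e)\cdot x_e=0 .
\label{eq:perp}
\end{equation}
A shear $q\mapsto q+vS$ adds $vSw_e$ to $x_e$, and $Sw_e$ is an arbitrary vector. Hence $v^T(y_e-\lambda_eu_e)=0$, that is,
$$v^T\varphi\,w_e=\lambda_eBw_e .$$
For three bodies $a<b<c$, property (W1) now gives
$$(\lambda_{ab}-\lambda_{ac})Bw_{ab}+(\lambda_{bc}-\lambda_{ac})Bw_{bc}=0 .$$
These two vectors are independent, since $\Gram(w_{ab},w_{bc})\ne0$ generically. So all the $\lambda_e$ equal a single function $\lambda$.

Set $\eta=\varphi-\lambda v$. Then $v^T\eta=0$. By (\ref{eq:perp}) and (W3), the matrix $q^T\eta$ is skew-symmetric. Therefore $\eta\cdot\delta v=0$ for every $\delta v$ of the form (\ref{eq:tangent}). In other words, $df=\lambda\,dK$ on the tangent space of $X$ at a generic point of $X_0$. Since $X_0$ is irreducible and $K$ vanishes on it, $f$ is constant there.

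\medskip
{\sc Conclusion.} The pull-back of $F$ is invariant under
$$(q,v,r,\eps)\mapsto(\tau q,\ v/\tau,\ \tau r,\ \eps/\tau).$$
So this map multiplies $f$ by $\tau^m$. As $f$ is a non-zero constant, $m=0$. Thus every non-zero first integral has valuation zero and a constant restriction to $\hat X_0$. If $F-f$ were not zero, it would be a first integral of positive valuation. So $F=f$. QED

\subsection{Proof of Theorem 2}

We first show that almost every motion is Zariski dense in $Y$. (For the general principle see \cite{Bonnet}.) Let $f_1,f_2,\dots$ be a basis over $\C$ of the polynomials in $Z,r$ restricted to $Y$. By Theorem 3, the differential field $\C(Y)$ has constants $\C$. So for each $m$ the Wronskian of $f_1,\dots,f_m$ is a non-zero regular function on $Y$.

Taking all $r_e>0$ embeds $\cM_{J,h}$ in $Y$. Near each point of the image, $Y$ is smooth and is the complexification of $\cM_{J,h}$. Since $Y$ is irreducible, each Wronskian vanishes only on a null subset of $\cM_{J,h}$. If the initial condition avoids these countably many null sets, then the $f_m(t)$ are linearly independent. Evaluation along the motion is then an isomorphism of differential fields
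$$\C(Y)\cong\cF=\C(Z,r).$$
Fix such a motion. Let $\Gamma=Z^TZ$. We show in the appendix that
\begin{equation}
\cR=\C(\Gamma,r).
\label{eq:reduced}
\end{equation}

Let $Z_1$ be an invertible matrix formed from $d$ columns of $Z$. Then $Z=Z_1C$, where $C=(Z_1^TZ_1)^{-1}Z_1^TZ$ has entries in $\cR$. By (\ref{eq:newton}), $\dot Z_1=Z_1L$ for a matrix $L$ over $\cR$. The entries of $Z_1$ generate $\cF$ over $\cR$, so $\cF/\cR$ is Picard--Vessiot.

An element of its Galois group sends $Z_1$ to $gZ_1$ for a constant matrix $g$, and so sends $Z$ to $gZ$. It fixes $\Gamma$, so $g\in O(d,\C)$. It fixes the constants $vq^T-qv^T=J$, so $g\in\cG$. Conversely, each $g\in\cG$ acts on $Y$, commutes with the flow, and fixes $\Gamma$ and $r$. It therefore defines a differential automorphism of $\cF$ over $\cR$. QED

\subsection{Proof of the corollary}

Let $\cG^\circ$ be the identity component of $\cG$, and let $\cG'$ be the commutator subgroup of $\cG^\circ$. Thus $\cG'$ is the product of the groups $SL(k_j,\C)$, times $SO(\kappa,\C)$ if $\kappa\ge3$. It is connected, equals its own commutator subgroup, and has codimension $\nu$. It is trivial exactly when $J$ is regular.

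The entries of $\psi_j$ and of $\bar\psi_j$ are linear functions of $q$. An element of $\cG^\circ$ acts on them by $\psi_j\mapsto g_j\psi_j$ and $\bar\psi_j\mapsto g_j^{-T}\bar\psi_j$. It therefore multiplies
$$\chi_j=\frac{\det(\psi_j(t)\psi_j(0)^\dagger)}{\det(\bar\psi_j(t)\psi_j(0)^T)}\in\cF$$
by $(\det g_j)^2$. So $\dot\chi_j/\chi_j$ lies in $\cR^\circ=\cF^{\cG^\circ}$, a finite extension of $\cR$. The subgroup of $\cG^\circ$ fixing all the $\chi_j$ contains $\cG'$ with finite index. By (P1), $\cF^{\cG'}$ is a finite extension of the field generated by $\cR^\circ$ and the $\chi_j$, and it has transcendence degree $\nu$ over $\cR$. This proves assertion 2. It also shows that everything algebraic over $\cR$ and the $\chi_j$ is obtainable with $\nu$ integrations.

Conversely, take a tower $\cR_0\subset\dots\subset\cR_m$ as in \S2.4. By (P2),
$$H_l=\Gal(\cF/\cF\cap\cR_l)=\Gal(\cF\cR_l/\cR_l),$$
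and $H_{l+1}$ is the subgroup of $H_l$ that fixes $\cF\cR_l\cap\cR_{l+1}$. By (P1) and (P3), either $H_{l+1}$ has finite index in $H_l$, or it is normal with abelian quotient. In both cases $\cG'\subset H_l$ implies $\cG'\subset H_{l+1}$. Hence $\cF\cap\cR_m\subset\cF^{\cG'}$, which proves assertion 1.

For assertion 3, note that $\cF^{\cG'}=\cF$ exactly when $\cG'$ is trivial. Each integration raises the transcendence degree by at most one, so $\nu=\lfloor d/2\rfloor$ integrations are then necessary. QED

\medskip
{\sc Remark.} The data $\tr I_j^{-1}$ and $\Pi_j$ of (\ref{eq:main}) are fixed by $\cG^\circ$. For almost every motion they are therefore algebraic functions of the mutual distances and their derivatives.

\section{Derivation of the reconstruction formula}

\subsection{Closing the loop}

By Lemma \ref{lem:rank}, every $\psi_j$ has rank $k_j$ at $q(0)$ and at $q(t_1)$. Say that a configuration $q'$ {\sc fits} $q''$ if $\psi_j(q')\psi_j(q'')^\dagger$ is positive definite Hermitian for each phase index $j$.

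In that case consider the segment from $q'$ to $q''$. Along it, $\psi_j\,\psi_j(q'')^\dagger$ stays positive definite, so $\psi_j$ has rank $k_j$. Moreover $\dot\psi_j\psi_j^\dagger$ is a real linear combination of the Hermitian matrices $I_j(q')$, $I_j(q'')$ and $\psi_j(q')\psi_j(q'')^\dagger$. So the segment has the two properties required of a closing arc.

If all the matrices $\psi_j(q')\psi_j(q'')^\dagger$ are invertible, polar decomposition gives a point of $Gq'$ that fits $q''$. When this applies to $q'=q(t_1)$ and $q''=q(0)$, we obtain a point $p$ and a closing segment. Since $\psi_j(p)\psi_j(q(0))^\dagger$ is positive, $\theta_j(R_J)$ is then the angle $\theta_j(t_1)$ of \S1.2.

Otherwise choose a generic configuration $q_*$, for which invertibility holds with both ends. Move $q_*$ within its orbit to fit $q(0)$, and take $p\in G\,q(t_1)$ fitting $q_*$. The two segments from $p$ to $q_*$ and from $q_*$ to $q(0)$ form a closing arc.

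\subsection{Line integrals}

Let $\sigma$ be any closing arc. Since $G$ is connected, there is a path $g(\tau)$ in $G$ from $R_J$ to the identity. Let $\gamma$ be the loop made of the motion $q(t)$, the path $g(\tau)p$, and $\sigma$, in this order. Write $\alpha_j=\psi_j^*\alpha$. Then
\begin{align*}
\int_q\alpha_j&=\omega_j\int_0^{t_1}\tr I_j^{-1}\,dt &&\hbox{by (\ref{eq:block}) and (\ref{eq:alpha})},\\
\int_{g(\tau)p}\alpha_j&=-\theta_j(R_J)\pmod{2\pi}&&\hbox{by Lemma \ref{lem:conn}},\\
\int_\sigma\alpha_j&=0&&\hbox{by (\ref{eq:alpha})}.
\end{align*}

The projector $\Pi_j$ is constant along the middle piece, so $\Pi_j\circ\gamma$ bounds $D_j$. The loop is rectifiable, and we may take the loop and the disc to be Lipschitz. The bundle $\psi\mapsto\Pi$ is trivial over a disc, so $D_j$ lifts to a disc of matrices of rank $k_j$. The boundary of the lift differs from $\psi_j\circ\gamma$ by a loop in $GL(k_j,\C)$. By Lemma \ref{lem:conn} and Stokes' theorem,
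$$\int_\gamma\alpha_j=-\iint_{D_j}\Omega\pmod{2\pi}.$$
Adding the three line integrals gives (\ref{eq:main}). This proves Theorem 1. QED

\medskip
{\sc Remark.} Let $\kappa=2$, and consider a collision-free Newtonian motion spanning $\R^d$ for which $\psi_0$ vanishes at some interior times. Since $\ddot\psi_0=-\psi_0A$ and $\psi_0\not\equiv0$, the zeros are simple and finite in number. Dividing by a real polynomial with these zeros gives a non-vanishing curve that still satisfies (\ref{eq:block}). So $\Pi_0$ extends analytically, and (\ref{eq:main}) holds for $j=0$ with $\pi$ added for each zero. We do not treat zeros of $\psi_0$ at collisions. At a planar total collision the convergence of $\theta_0$ is the infinite spin problem, for which see \cite{MM,WY}.

\section{Appendix: the reduced state from the mutual distances}

We prove (\ref{eq:reduced}) for a motion that is Zariski dense in $Y$. Put
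$$\beta=q^Tq,\qquad \delta=v^Tv,\qquad \varrho=q^Tv-v^Tq .$$
The blocks of $\Gamma$ are $\beta$, $\delta$ and $\frac12(\dot\beta\pm\varrho)$. From (\ref{eq:newton}) we get Lagrange's reduced equations, in the form given by Albouy and Chenciner \cite{AC,Chenciner}:
$$\ddot\beta=2\delta-A\beta-\beta A,\qquad
2\dot\delta=-A\dot\beta-\dot\beta A-[A,\varrho],\qquad
\dot\varrho=[A,\beta].$$
Hence $\C(\Gamma,r)$ is closed under differentiation, and it contains $\cR$.

For the reverse inclusion, note that $A$ has entries in $\cR$, and so does $\beta$ by (W3). By the three equations, the same is true of $\delta$, $[A,\varrho]$ and $\dot\varrho$. Differentiating repeatedly, we see that it is true of $[A^{(m)},\varrho]$ for every derivative $A^{(m)}$.

The functions $r_e^{-3}$ are linearly independent over $\C$ on $Y$. Indeed, a linear relation would pull back to $W$ and restrict to $\hat X_0$, where these functions have different types. By Zariski density they are independent along the motion, so their Wronskian is non-zero. Each $w_ew_e^T$ is therefore a combination of the $A^{(m)}$ with coefficients in $\cR$. It follows that
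$$[w_ew_e^T,\varrho]\,w_e=-(w_e\cdot w_e)\,\varrho\,w_e$$
has entries in $\cR$. The $w_e$ span $\R^n$, so $\varrho$ has entries in $\cR$, and hence so does $\Gamma$. QED

\end{document}
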